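\documentclass[12pt]{amsart}
\usepackage{amssymb,times}
\parskip=\medskipamount

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\chf}[1]{\mathbf{1}_{#1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\allowdisplaybreaks[1]

\begin{document}

\title[Convergence of higher variations]{Joint and almost uniform convergence of the higher variations of free L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the power sums of the increments of a free L\'evy process converge almost uniformly to its $k$-th variation if and only if the L\'evy measure has a finite moment of order $k-1$ at infinity. For even $k$, bilateral almost uniform convergence is governed in the same way by the moment of order $k/2-1$. For an arbitrary convergent infinitesimal array with free rows, we give a necessary and sufficient condition for the power sums to converge jointly in distribution to the higher variations. Here no moments are assumed, and the condition always holds for identically distributed rows. The appendix contains the property of Farey fractions which makes the exponent $k-1$ sharp.
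\end{abstract}

\maketitle

\section{Introduction}

Let $\mc{A}$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $\set{X(t):t\geqslant0}$ be a free L\'evy process affiliated to it. Thus the operators $X(t)$ are self-adjoint, $X(0)=0$, increments over disjoint intervals are free, and the law $\mu_h$ of $X(t+h)-X(t)$ is independent of $t$ and tends to $\delta_0$ as $h\to0$. These laws are described by a generating triple $(\eta,a,\rho)$, where $\eta\in\mf{R}$, $a\geqslant0$ and $\rho$ is a L\'evy measure. The Voiculescu transform of $\mu_t$ is
\[
t\eta+\frac{ta}{z}+t\int_{\mf{R}}\left[\frac{z^2}{z-x}-z-x\chf{[-1,1]}(x)\right]d\rho(x).
\]
The free L\'evy--It\^o decomposition of Barndorff-Nielsen and Thorbj{\o}rnsen \cite{BNT} reads
\begin{equation}\label{Eq:LI}
X(t)=\eta t+\sqrt a\,S(t)+\lim_{\eps\searrow0}\Bigl(\int_{(0,t]\times\set{\abs x>\eps}}x\,dM-t\int_{\eps<\abs x\leqslant1}x\,d\rho\Bigr).
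\end{equation}
Here $S$ is a free Brownian motion and $M$ is a free Poisson random measure with intensity $\mathrm{Leb}\otimes\rho$, free from $S$. In \cite{BNT} this is an equality in law, but it can be realized as an equality of operators affiliated to $\mc{A}$; see \cite[Section~8]{Yang} and Proposition~\ref{Prop:Transfer} below. Following Anshelevich and Wang \cite{AW}, the \emph{higher variations} are $X^{(1)}=X$ and
\[
X^{(k)}(t)=at\,\delta_{k,2}+\int_{(0,t]\times\mf{R}}x^k\,dM,\qquad k\geqslant2.
\]
More generally, let $\mc{C}$ be the algebra of locally bounded Borel functions $f:\mf{R}\to\mf{R}$ with $f(0)=0$ and $f(x)=b_fx+c_fx^2+o(x^2)$ at $0$, and put
\begin{equation}\label{Eq:Xf}
X^f(t)=b_fX(t)+ac_ft+\int_{(0,t]\times\mf{R}}(f(x)-b_fx)\,dM.
\end{equation}
We call $f\in\mc{C}$ \emph{admissible} if it is continuous $\rho$-almost everywhere.

Theorem~2 of \cite{AW} says that if the sums of an array with free, identically distributed rows converge in distribution to $X(t)$, then for each $k$ separately the sums of $k$-th powers converge in distribution to $X^{(k)}(t)$. Our first result makes this convergence joint, and finds exactly which infinitesimal arrays have it. We use the following notion, which implies both notions of joint convergence in distribution proposed in \cite{AW}.

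\begin{Defn}
Self-adjoint tuples $\mathbf{x}_N$ converge to $\mathbf{x}$ \emph{jointly in distribution} if
\[
(\mathrm{id}\otimes\tau)\bigl[(z-\mathbf{P}(\mathbf{x}_N))^{-1}\bigr]\to(\mathrm{id}\otimes\tau)\bigl[(z-\mathbf{P}(\mathbf{x}))^{-1}\bigr]
\]
for every $z\in\mf{C}^+$, every $d$, and every self-adjoint non-commutative polynomial $\mathbf{P}$ with coefficients in $M_d(\mf{C})$.
\end{Defn}

An array with laws $\mu_{i,N}$ is \emph{infinitesimal} if $\max_i\mu_{i,N}(\abs x>\eps)\to0$ for every $\eps>0$.

\begin{Thm}\label{Thm:Joint}
Let $\mc{T}\subset(0,\infty)$, and let $\nu_N(t)$ be integers which are non-decreasing in $t\in\mc{T}$, for example $\nu_N(t)=[Nt]$. For each $N$, let $X_{1,N},X_{2,N},\ldots$ be free self-adjoint operators affiliated to $\mc{A}$. Suppose that for each $t\in\mc{T}$ the array $\set{X_{i,N}:i\leqslant\nu_N(t)}$ is infinitesimal and its row sums converge in distribution to $X(t)$. The following are equivalent.
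\begin{enumerate}
\item[(a)] For each $t\in\mc{T}$, $\sum_{i\leqslant\nu_N(t)}\tau\bigl[X_{i,N}\chf{[-1,1]}(X_{i,N})\bigr]^2\to0$.
\item[(b)] For each $t\in\mc{T}$, $\sum_{i\leqslant\nu_N(t)}X_{i,N}^2\to X^{(2)}(t)$ in distribution.
\item[(c)] For all admissible $f_1,\ldots,f_m$ and all $t_1,\ldots,t_m\in\mc{T}$,
\[
\Bigl(\sum_{i\leqslant\nu_N(t_j)}f_j(X_{i,N})\Bigr)_{j=1}^m\to\bigl(X^{f_j}(t_j)\bigr)_{j=1}^m
\]
jointly in distribution.
\end{enumerate}
If the rows are identically distributed and $\nu_N(t)\to\infty$ for each $t$, then infinitesimality and all three conditions hold automatically.
\end{Thm}

Every limit of the row sums of an infinitesimal array is $\boxplus$-infinitely divisible, so the case $\mc{T}=\set1$ covers all convergent infinitesimal arrays. The theorem also gives a free version of the limit theorem of Avram and Taqqu \cite{AT} for symmetric polynomials, with no moment assumptions.

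\begin{Cor}\label{Cor:Integral}
Under the equivalent conditions of Theorem~\ref{Thm:Joint}, for $t\in\mc{T}$,
\[
\sum_{\substack{i(1),\ldots,i(k)\leqslant\nu_N(t)\\ i(l)\neq i(l+1)\ \forall l}}X_{i(1),N}\cdots X_{i(k),N}\to\sum_{j=1}^k(-1)^{k-j}\sum_{\substack{m_1,\ldots,m_j\geqslant1\\ m_1+\ldots+m_j=k}}X^{(m_1)}(t)\cdots X^{(m_j)}(t)
\]
in distribution.
\end{Cor}

We turn to the increments of the process itself. Write $X((s,s'])=X(s')-X(s)$ and
\[
I_{i,N}=\Bigl(\frac{i-1}N,\frac iN\Bigr],\qquad V_N^{(k)}(t)=\sum_{i=1}^{[Nt]}X(I_{i,N})^k.
\]
These sums always converge to $X^{(k)}(t)$ in probability (Section~\ref{Sec:Probability}). We ask when they converge in the non-commutative analog of the almost sure sense.

\begin{Defn}
A sequence $x_N$ converges to $x$ \emph{almost uniformly} if for each $\eps>0$ there is a projection $q\in\mc{A}$ with $\tau[1-q]<\eps$ and $\norm{(x_N-x)q}\to0$. It converges \emph{bilaterally almost uniformly} if the same holds with $\norm{q(x_N-x)q}\to0$.
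\end{Defn}

Our main result is a complete answer for almost uniform convergence.

\begin{Thm}\label{Thm:AU}
Let $X$ be a free L\'evy process, $k\geqslant2$ and $t>0$. Then $V_N^{(k)}(t)\to X^{(k)}(t)$ almost uniformly if and only if
\begin{equation}\label{Eq:Moment}
\int_{\abs x>1}\abs x^{k-1}\,d\rho(x)<\infty.
\end{equation}
If \eqref{Eq:Moment} fails, then $\limsup_N\Vert V_N^{(k)}(t)q\Vert=\infty$ for every projection $q\in\mc{A}$ with $X^{(2)}(t)q\neq0$.
\end{Thm}

\begin{Cor}\label{Cor:BAU}
For even $k\geqslant2$, $V_N^{(k)}(t)\to X^{(k)}(t)$ bilaterally almost uniformly if and only if $\int_{\abs x>1}\abs x^{k/2-1}d\rho(x)<\infty$. In particular, this always holds for $k=2$.
\end{Cor}

We have not determined the bilateral threshold for odd $k$.

\begin{Remark}
By \cite{Kit}, condition \eqref{Eq:Moment} is equivalent to $\tau[\abs{X(1)}^{k-1}]<\infty$. For a free $\alpha$-stable process with $\alpha<2$, the quadratic sums converge almost uniformly exactly when $\alpha>1$, and the higher ones never do. The obstruction is already present for free compound Poisson processes. It has no classical counterpart, since for a classical compound Poisson process the sums almost surely equal their limit for all large $N$.
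\end{Remark}

\subsection*{Prior results}

Joint convergence of power sums for classical arrays is due to Avram and Taqqu \cite{AT}. For bounded free L\'evy processes, the higher variations were introduced by Anshelevich \cite{Ans}. The unbounded case was taken up in \cite{AW}. Besides the theorem quoted above, that article proves joint convergence in moments for arrays having all moments, and joint convergence in distribution for the increments of a free compound Poisson process. It notes that a general multivariate limit theorem in distribution is missing, and shows by an example that infinitesimality alone is not enough. Theorem~\ref{Thm:Joint} addresses both points.

Convergence in probability is proved in \cite{AW} for free compound Poisson processes, and for the quadratic variation of symmetric processes. Yang \cite[Section~8]{Yang} later realized every free L\'evy process on a full Fock space, and used its higher variations to identify the von Neumann algebra that it generates. In view of that work, we claim no novelty for the convergence in probability of power sums or for Proposition~\ref{Prop:Transfer}. We include short proofs, based on an estimate which we need later. We know of no earlier criterion like Theorem~\ref{Thm:AU}. In a different setting, Hong and Ricard \cite{HR} showed that non-commutative $L^p$-martingales with $p<2$ need not converge almost uniformly.

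The Fock space construction goes back to Glockner, Sch\"urmann and Speicher \cite{GSS}, and truncation by projections of small trace to Bercovici and Voiculescu \cite{BV}. The two halves of the proof of Theorem~\ref{Thm:AU} are modeled on the two Borel--Cantelli lemmas.

Section~\ref{Sec:Background} collects background. Theorem~\ref{Thm:Joint} is proved in Section~\ref{Sec:Joint}. Section~\ref{Sec:Probability} contains the basic norm estimate and convergence in probability. Sections~\ref{Sec:AU} and~\ref{Sec:Failure} prove that \eqref{Eq:Moment} is sufficient and necessary, respectively. The necessity uses a lemma on Farey fractions, proved in the appendix.

\section{Background and the Fock space model}\label{Sec:Background}

\subsection{Affiliated operators and rank}

The operators affiliated to $\mc{A}$ form a complete topological $*$-algebra under convergence in probability \cite{Nel}, and its positive cone is closed. Trace-preserving isomorphisms extend to affiliated operators. We put $\norm x=\infty$ if $x$ is unbounded, and $\norm x_s=\tau[\abs x^s]^{1/s}$ for $s=1,2$.

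Let $\rk x$ be the common trace of the left and right supports of $x$. Then
\[
\rk(x+y)\leqslant\rk x+\rk y,\quad\rk(xy)\leqslant\min(\rk x,\rk y),\quad\norm x_2^2\leqslant\norm x^2\rk x.
\]
In particular, $\rk(x^k-y^k)\leqslant k\rk(x-y)$. The projection $q$ onto the common kernel of countably many operators $x_j$ satisfies $\tau[1-q]\leqslant\sum_j\rk x_j$.

\subsection{Limit theorems}

Let $\mc{C}_b$ be the bounded functions in $\mc{C}$. For $f\in\mc{C}_b$ put
\begin{gather*}
\norm f_*=\norm f_\infty+\abs{b_f}+\sup_{0<\abs x\leqslant1}\frac{\abs{f(x)-b_fx}}{x^2},\\
\beta(f)=\eta b_f+ac_f+\int\bigl(f(x)-b_fx\chf{[-1,1]}(x)\bigr)d\rho(x).
\end{gather*}
Then $\norm{fg}_*\leqslant2\norm f_*\norm g_*$ and $\abs{\beta(f)}\leqslant C\norm f_*$, and $\beta(fg)=ab_fb_g+\int fg\,d\rho$.

The next statement combines the theorem of Chistyakov and G\"otze \cite[Theorem~2.2]{CG}, that free and classical convergence of an infinitesimal array are equivalent, with the classical convergence criterion \cite[Theorem~15.28]{Kal}.

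\begin{Thm}\label{Thm:CG}
Suppose that the free convolutions of the rows of an infinitesimal array $\set{\mu_{i,N}}$ converge weakly to $\mu_t$. Let $\sigma_N=\sum_i\mu_{i,N}$ and $e(x)=x\chf{[-r,r]}(x)$, where $r>0$ and $\rho(\set{\pm r})=0$. Then:
\begin{enumerate}
\item[(i)] $\int f\,d\sigma_N\to t\int f\,d\rho$ for bounded admissible $f$ vanishing near $0$;
\item[(ii)] $\int e\,d\sigma_N\to t\beta(e)$;
\item[(iii)] $\int e^2\,d\sigma_N-\sum_i\bigl(\int e\,d\mu_{i,N}\bigr)^2\to t\beta(e^2)$.
\end{enumerate}
\end{Thm}

\subsection{The Fock space and the free Poisson random measure}

Let $\mc{F}$ be the full Fock space over $L^2(\mf{R}_+\times\mf{R},\mathrm{Leb}\otimes(a\delta_0+\rho))$, with vacuum $\Omega$. Let $\ell(\xi)$ be the left creation operator. Let $\Lambda(g)$ multiply the first tensor factor by $g$, with $\Lambda(g)\Omega=0$. For $f\in\mc{C}_b$, let $\tilde f$ equal $f$ away from $0$ and $b_f$ at $0$. For a compactly supported real step function $\phi$ on $\mf{R}_+$, define
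\[
X^f(\phi)=\Lambda(\phi\otimes f)+\ell(\phi\otimes\tilde f)+\ell(\phi\otimes\tilde f)^*+\beta(f)\int\phi.
\]
An \emph{elementary set} $I$ is a finite union of bounded intervals, and $\abs I$ is its measure. We write $X^f(I)=X^f(\chf I)$ and $X^f(t)=X^f((0,t])$. When $I$ is fixed, we abbreviate $\Lambda_f=\Lambda(\chf I\otimes f)$ and $\ell_f=\ell(\chf I\otimes\tilde f)$. Then
\begin{equation}\label{Eq:Relations}
\Lambda_f\Lambda_g=\Lambda_{fg},\quad\Lambda_f\ell_g=\ell_{fg},\quad\ell_f^*\ell_g=\abs I\beta(fg),\quad\norm{\ell_f}\leqslant C\norm f_*\abs I^{1/2}.
\end{equation}
By \cite[Proposition~13.5]{NS}, the free cumulants in the vacuum state are
\begin{equation}\label{Eq:Cumulants}
\kappa_n\bigl[X^{f_1}(\phi_1),\ldots,X^{f_n}(\phi_n)\bigr]=\beta(f_1\cdots f_n)\int\phi_1\cdots\phi_n.
\end{equation}
They are cyclically invariant, so the vacuum state is a trace on the von Neumann algebra $\mc{A}^0$ generated by these operators. Induction on the length of tensors shows that $\Omega$ is cyclic, so this trace is faithful. By \eqref{Eq:Cumulants}, families supported on disjoint sets of times, or on disjoint sets of values of $x$, are free.

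For a Borel set $E\subset\mf{R}_+\times(\mf{R}\setminus\set0)$ of finite intensity $\lambda$, put
\[
M(E)=\Lambda(\chf E)+\ell(\chf E)+\ell(\chf E)^*+\lambda.
\]
Approximation by finite unions of rectangles shows that $M(E)\in\mc{A}^0$ and that $M$ is a free Poisson random measure. In particular $\rk M(E)=\min(1,\lambda)$.

We will often use the following factorization. Let $J$ be an elementary set and $B$ a Borel set bounded away from $0$. Put
\begin{equation}\label{Eq:u}
P=\Lambda(\chf{J\times B}),\qquad u=P+\ell(\chf{J\times B}),\qquad\theta=(\abs J\rho(B))^{1/2}.
\end{equation}
Then $u=Pu$, $u^*u=M(J\times B)$ and $\norm{u-P}=\theta$. If $I\subset J$ and $f\in\mc{C}_b$ vanishes off $B$, then
\begin{equation}\label{Eq:Factor}
X^f(I)=u^*\Lambda(\chf I\otimes f)u.
\end{equation}
Moreover,
\begin{equation}\label{Eq:Below}
\tfrac12\norm\zeta\leqslant\norm{u^*\zeta}\leqslant\tfrac32\norm\zeta\qquad\text{if }\theta\leqslant\tfrac12\text{ and }\zeta\in P\mc{F}.
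\end{equation}
By \eqref{Eq:Factor},
\begin{equation}\label{Eq:Rank}
X^f(I)\text{ vanishes on }\ker M(J\times B),\qquad\rk X^f(I)\leqslant\abs I\rho(B).
\end{equation}
Hence for every $f\in\mc{C}$ the operators $X^{f\chf{[-R,R]}}(I)$ converge in probability as $R\to\infty$. We denote the limit by $X^f(I)$. Property \eqref{Eq:Rank} remains valid for it.

For $R\geqslant1$, \eqref{Eq:Cumulants} shows that $X^{x\chf{[-R,R]}}$ is a free L\'evy process with triple $(\eta,a,\rho|_{[-R,R]})$. So the function $f(x)=x$ gives a free L\'evy process $X$ with triple $(\eta,a,\rho)$. Splitting this function at $\abs x=\eps$ and letting $\eps\to0$ gives \eqref{Eq:LI}, with $\sqrt a\,S(t)=\ell(\chf{(0,t]\times\set0})+\ell(\chf{(0,t]\times\set0})^*$. Formula \eqref{Eq:Xf} follows from linearity in $f$. Until Proposition~\ref{Prop:Transfer}, $X$ denotes this model.

\section{Joint convergence in distribution}\label{Sec:Joint}

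Fix an array as in Theorem~\ref{Thm:Joint} and $t\in\mc{T}$. Sums over $i$ run up to $\nu_N(t)$, and we use the notation of Theorem~\ref{Thm:CG} with $r\leqslant1$. Truncating $X_{i,N}$ at $r$ instead of $1$ changes its mean by at most $\mu_{i,N}(\abs x>r)$. By (i) and infinitesimality, $\sum_i\mu_{i,N}(\abs x>r)^2\to0$. So by (iii), condition (a) at time $t$ is equivalent to each of
\begin{equation}\label{Eq:a}
\sum_i\Bigl(\int e\,d\mu_{i,N}\Bigr)^2\to0,\qquad\qquad\int e^2\,d\sigma_N\to t\beta(e^2).
\end{equation}

\begin{Lemma}\label{Lemma:Means}
If \textup{(a)} holds and $f$ is bounded and admissible, then
\[
\sum_i\tau[f(X_{i,N})]\to t\beta(f),\qquad\sum_i\tau[f(X_{i,N})]^2\to0.
\]
\end{Lemma}

\begin{proof}
The first limit holds for $e$ and $e^2$, so it suffices to prove it for $g=f-b_fe-c_fe^2=o(x^2)$. Take $s<r$ with $\rho(\set{\pm s})=0$. Then (i) applies to $g\chf{\set{\abs x>s}}$, while
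\[
\int_{\abs x\leqslant s}\abs g\,d\sigma_N\leqslant\sup_{0<\abs x\leqslant s}\frac{\abs{g(x)}}{x^2}\int e^2\,d\sigma_N.
\]
Let $N\to\infty$ and then $s\to0$. For the second limit, note that
\[
\abs{\tau[f(X_{i,N})]}\leqslant\abs{b_f}\Bigl|\int e\,d\mu_{i,N}\Bigr|+C\int\min(1,x^2)\,d\mu_{i,N}.
\]
The last integrals have bounded sum and tend to zero uniformly in $i$. Now use \eqref{Eq:a}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Joint}]
Assume (a), and denote the tuples in (c) by $\mathbf{x}_N$ and $\mathbf{x}$. Suppose first that the $f_j$ are bounded. By freeness, a joint cumulant of entries of $\mathbf{x}_N$ has the form
\[
\sum_{i\leqslant\nu_N(t)}\kappa_n[g_1(X_{i,N}),\ldots,g_n(X_{i,N})],
\]
where the $g_l$ are among the $f_j$ and $t$ is the least of the corresponding times. Express each cumulant through moments. By Lemma~\ref{Lemma:Means}, the one-block partition contributes $t\beta(g_1\cdots g_n)$ in the limit. Any other partition gives a product of at least two bounded factors $\tau[g(X_{i,N})]$ with $g$ bounded and admissible. Its sum over $i$ tends to zero by the same lemma and the Cauchy--Schwarz inequality. By \eqref{Eq:Cumulants}, $\mathbf{x}_N\to\mathbf{x}$ in moments.

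For a unit vector $v\in\mf{C}^d$, consider the law of $\mathbf{P}(\mathbf{x}_N)$ in the state $\langle(\mathrm{id}\otimes\tau)[\,\cdot\,]v,v\rangle$. It converges in moments to a compactly supported law, hence weakly. By polarization, (c) holds for bounded functions.

In general, let $\mathbf{x}_N^R$ and $\mathbf{x}^R$ be the tuples formed with $f_j\chf{[-R,R]}$, where $\rho(\set{\pm R})=0$, and let $t=\max_jt_j$. Each entry of $\mathbf{x}_N-\mathbf{x}_N^R$ has rank at most $\sigma_N(\abs x>R)$, which tends to $t\rho(\abs x>R)$. By \eqref{Eq:Rank}, each entry of $\mathbf{x}-\mathbf{x}^R$ has rank at most $t\rho(\abs x>R)$. If the entries of a tuple change by rank at most $\delta$, then $\mathbf{P}$ and its resolvent change by rank at most $C\delta$, with $C$ depending only on $\mathbf{P}$. The resolvents have norm at most $1/\Im z$, so their images under $\mathrm{id}\otimes\tau$ change by $O(\delta^{1/2})$. Letting $N\to\infty$ and then $R\to\infty$ proves (c). Clearly (c) implies (b).

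If the rows are identically distributed, infinitesimality follows from \cite[Theorem~3.4]{BP}. The first sum in \eqref{Eq:a} equals $(\int e\,d\sigma_N)^2/\nu_N(t)$, which tends to zero by (ii). So (a) holds.

Finally, assume (b). Let $X'_{i,N}$ be the increments of $X$ over $N$ equal subintervals of $(0,t]$, and let $\sigma_N'$ be the sum of their laws. This array satisfies (a) and (b) by what we have proved. Thus the infinitesimal arrays $\{X_{i,N}^2\}$ and $\{(X'_{i,N})^2\}$ have the same limit law. Apply (ii) to both, with the triple of that law and with truncation level $r^2$, choosing $r$ outside a countable set. It follows that $\int e^2d\sigma_N$ and $\int e^2d\sigma_N'$ have the same limit. The second limit is $t\beta(e^2)$, so \eqref{Eq:a} holds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:Integral}]
Apply inclusion--exclusion to the conditions $i(l)\neq i(l+1)$, as in the appendix of \cite{AW}. This shows that the left-hand side is the self-adjoint polynomial on the right, evaluated at the power sums of the array. Now use (c).
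\end{proof}

\section{Convergence in probability}\label{Sec:Probability}

For small $I$, the map $f\mapsto X^f(I)$ is almost multiplicative. We need this to second order. Put
\[
\delta_I(f,g)=X^f(I)X^g(I)-X^{fg}(I).
\]

\begin{Lemma}\label{Lemma:Product}
Let $I_i\subset(0,t]$ be finitely many disjoint elementary sets with $\abs{I_i}\leqslant h\leqslant1$, and let $\epsilon_i=\pm1$. Let $k\geqslant2$, $f_1,\ldots,f_k\in\mc{C}_b$, and
\[
D_i=X^{f_1}(I_i)\cdots X^{f_k}(I_i)-X^{f_1\cdots f_k}(I_i).
\]
Then, with $C$ depending only on $k$, $t$ and the triple,
\begin{gather}
\Bigl\Vert\sum_i\epsilon_iD_i\Bigr\Vert\leqslant Ch^{1/2}\prod_j\norm{f_j}_*,\label{Eq:First}\\
\Bigl\Vert\sum_i\epsilon_i\Bigl(D_i-\sum_{j=1}^{k-1}\delta_{I_i}(f_1\cdots f_j,f_{j+1}\cdots f_k)\Bigr)\Bigr\Vert\leqslant Ch\prod_j\norm{f_j}_*.\label{Eq:Second}
\end{gather}
In particular, for $f\in\mc{C}_b$,
\begin{equation}\label{Eq:Squares}
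\Bigl\Vert\sum_iX^f(I_i)^2\Bigr\Vert\leqslant C\norm f_*^2.
\end{equation}
\end{Lemma}

\begin{proof}
We may assume $\norm{f_j}_*=1$ and $\abs{I_i}>0$. The projections $E_i=\Lambda(\chf{I_i\times\mf{R}})$ are mutually orthogonal. So the operators $T_i=E_i+\abs{I_i}^{1/2}(1-E_i)$ satisfy $\sum_iT_i^2\leqslant1+t$. Factoring a sum as a row times a diagonal matrix times a column, we get for any bounded $w_i$
\[
\Bigl\Vert\sum_i\epsilon_iw_i\Bigr\Vert\leqslant(1+t)\max_i\norm{T_i^{-1}w_iT_i^{-1}}.
\]
Fix $I=I_i$ and $T=T_i$. Put $\gamma_f=\Lambda_f+\ell_f$ and $\alpha_f=\ell_f+\abs I\beta(f)$. By \eqref{Eq:Relations},
\begin{gather*}
\gamma_f^*\gamma_g=X^{fg}(I),\qquad\Lambda_f\gamma_g=\gamma_{fg},\qquad\gamma_f^*\ell_g=\alpha_{fg},\\
\Vert T^{-1}\gamma_f^*\Vert\leqslant C\norm f_*,\qquad\Vert T^{-1}\alpha_f\Vert\leqslant Ch^{1/2}\norm f_*.
\end{gather*}
Write the product $X^{f_1}(I)\cdots X^{f_k}(I)$ as
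\[
(\gamma_{f_1}^*+\alpha_{f_1})\Bigl(\prod_{j=2}^{k-1}\bigl(\Lambda_{f_j}+\ell_{f_j}+\ell_{f_j}^*+\abs I\beta(f_j)\bigr)\Bigr)(\gamma_{f_k}+\alpha_{f_k}^*)
\]
and expand. Give weight $0$ to $\gamma,\gamma^*,\Lambda$, weight $1$ to $\alpha,\alpha^*,\ell,\ell^*$, and weight $2$ to the scalars. A term $w$ of total weight $m$ satisfies $\norm{T^{-1}wT^{-1}}\leqslant Ch^{m/2}$. The term of weight $0$ is $X^{f_1\cdots f_k}(I)$, which proves \eqref{Eq:First}. The terms of weight $1$ add up to
\[
\sum_{j=1}^{k-1}\bigl(\alpha_{f_1\cdots f_j}\gamma_{f_{j+1}\cdots f_k}+\gamma^*_{f_1\cdots f_j}\alpha^*_{f_{j+1}\cdots f_k}\bigr).
\]
Since $\delta_I(f,g)=\alpha_f\gamma_g+\gamma_f^*\alpha_g^*+\alpha_f\alpha_g^*$, and the last term has weight $2$, we get \eqref{Eq:Second}. Finally, \eqref{Eq:Squares} follows from \eqref{Eq:First} and $\Vert X^{f^2}(\bigcup_iI_i)\Vert\leqslant C\norm f_*^2$.
\end{proof}

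\begin{Prop}\label{Prop:Probability}
For admissible $f$, $\sum_{I\in\Pi}f(X(I))\to X^f(t)$ in probability as the mesh of the interval partition $\Pi$ of $(0,t]$ tends to zero. In particular, $V_N^{(k)}(t)\to X^{(k)}(t)$ in probability.
\end{Prop}

\begin{proof}
Let $\Pi$ have mesh $h\leqslant1$, and let $R\geqslant1$. Apply \eqref{Eq:First} with all $f_j=x\chf{[-R,R]}$, and use \eqref{Eq:Rank}. Then $\sum_IX(I)^k-X^{(k)}(t)$ is the sum of an operator of norm at most $CR^kh^{1/2}$ and one of rank at most $(k+1)t\rho(\abs x>R)$. This proves the result for polynomials.

Now let $f\in\mc{C}$ and $\eps>0$. Choose $R$ with $\rho(\abs x>R)<\eps$ and $\rho(\set{\pm R})=0$. The measure $x^2d\rho$ on $[-R,R]$ is finite and has no atom at $0$, so the polynomials vanishing at $0$ are dense in its $L^1$ space. Hence there is a polynomial $f_0$ such that $g=(f-f_0)\chf{[-R,R]}$ is $o(x^2)$ and $\int\abs g\,d\rho<\eps$. The operators $X^{g_\pm}(t)=\int_{(0,t]\times\mf{R}}g_\pm\,dM$ are positive, so
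\begin{equation}\label{Eq:Approx}
\norm{X^g(t)}_1\leqslant t\eps,\qquad\rk\bigl(X^f(t)-X^{f_0}(t)-X^g(t)\bigr)\leqslant t\eps.
\end{equation}
Along any sequence of partitions with mesh tending to zero, the increments satisfy condition (b) of Theorem~\ref{Thm:Joint}, hence (a). If $f$ is admissible, Lemma~\ref{Lemma:Means} therefore gives
\[
\limsup\Bigl\Vert\sum_Ig(X(I))\Bigr\Vert_1\leqslant t\eps,\qquad\limsup\,\rk\sum_I(f-f_0-g)(X(I))\leqslant t\eps.
\]
Since $\eps$ is arbitrary, the first claim follows. The second follows because $X(([Nt]/N,t])\to0$ in probability.
\end{proof}

\begin{Prop}[cf.\ {\cite[Section~8]{Yang}}]\label{Prop:Transfer}
Let $X'$ be any free L\'evy process with triple $(\eta,a,\rho)$. There is a trace-preserving isomorphism from $\mc{A}^0$ onto the von Neumann algebra $W^*(X')$ generated by $X'$ which takes $X(t)$ to $X'(t)$ for all $t$.
\end{Prop}

\begin{proof}
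For a finite set of times, the successive increments of $X$ are free, as are those of $X'$, and their laws agree. So the algebras they generate are isomorphic, with increments going to increments. These isomorphisms are compatible under refinement and preserve the trace. They therefore extend to an isomorphism $W^*(X)\to W^*(X')$. By Proposition~\ref{Prop:Probability}, $X^f(t)$ is affiliated to $W^*(X)$ when $f$ is a polynomial. By \eqref{Eq:Approx}, the same holds for all $f\in\mc{C}$. Thus $W^*(X)=\mc{A}^0$.
\end{proof}

From now on $X$ is an arbitrary free L\'evy process, and we identify $\mc{A}^0$ with $W^*(X)\subset\mc{A}$. Operator identities and inequalities proved on $\mc{F}$ then hold over $\mc{A}$. The projections $q$ in Theorem~\ref{Thm:AU} need not belong to $\mc{A}^0$.

\section{Almost uniform convergence}\label{Sec:AU}

The following notation is used in this section and the next. Fix $t>0$ and put $t_N=[Nt]/N$. When $N$ is understood, we write $I_i=I_{i,N}$, with $1\leqslant i\leqslant[Nt]$. For a cutoff $K\geqslant1$, let
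\[
y(x)=x\chf{[-K,K]}(x),\qquad Y^{(j)}=X^{y^j},\qquad Y=Y^{(1)}.
\]
Let $q_K$ be the projection onto $\ker M((0,t]\times\set{\abs x>K})$. By \eqref{Eq:Rank},
\begin{equation}\label{Eq:qK}
\tau[1-q_K]\leqslant t\rho(\abs x>K),\qquad X^{(j)}(I)q_K=Y^{(j)}(I)q_K\quad\text{for }I\subset(0,t].
\end{equation}
Given $k\geqslant2$, put
\[
p=k-1,\qquad R_n=2^{n/p},\qquad B_n=\set{R_{n-1}<\abs x\leqslant R_n},\qquad\rho_n=\rho(B_n).
\]
Then \eqref{Eq:Moment} says that $\sum_{n\geqslant1}2^n\rho_n<\infty$. Constants $C$ may depend on $k$, $t$, $K$ and the triple.

\begin{Prop}\label{Prop:Sufficient}
Let $k\geqslant1$ and assume \eqref{Eq:Moment}. For every $\eps>0$ there are $K$ and a projection $q\leqslant q_K$ with $\tau[1-q]<\eps$ such that
\[
\max_{\epsilon_i=\pm1}\Bigl\Vert\sum_i\epsilon_i\bigl(X(I_i)^k-Y^{(k)}(I_i)\bigr)q\Bigr\Vert\to0\qquad(N\to\infty).
\]
\end{Prop}

\begin{proof}
For $k=1$, take $q=q_K$ with $K$ large. Let $k\geqslant2$.

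\emph{Step 1: the projection.} Choose increasing positive integers $Q_n$ with $Q_n/2^n\to\infty$ and $\sum_nQ_n\rho_n<\infty$. Let $K=R_{n_0}$, where $n_0$ will be large. For $N>Q_{n_0}$, let $n(N)$ be the largest $n$ with $Q_n<N$. Put $L_N=R_{n(N)}$ and $f_N=x\chf{[-L_N,L_N]}$. Then
\begin{equation}\label{Eq:LN}
\frac{L_N^p}N\leqslant\frac{2^{n(N)}}{Q_{n(N)}}\to0,\qquad\sum_{N>Q_{n_0}}\rho(\abs x>L_N)\leqslant\sum_{n>n_0}Q_n\rho_n.
\end{equation}
The multiples of $Q_n^{-2}$ cut $(0,t]$ into intervals, which we call $n$-cells. Let $q$ be the largest projection under $q_K$ which is annihilated by all of the following operators:
\begin{enumerate}
\item[(A)] $X(I_{i,N})^k-X^{f_N}(I_{i,N})^k$, for $N>Q_{n_0}$ and $i\leqslant[Nt]$;
\item[(B)] $M(\Delta\times B_n)Y^{(j)}(\Delta')$, for $n>n_0$, $1\leqslant j\leqslant p$, and $n$-cells $\Delta,\Delta'$ at distance at most $1/Q_n$.
\end{enumerate}
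For given $\Delta$ there are at most $2Q_n+3$ choices of $\Delta'$. Adding up ranks and using \eqref{Eq:LN}, we get
\[
\tau[1-q]\leqslant t\sum_{n>n_0}\bigl(1+kQ_n+p(2Q_n+3)\bigr)\rho_n.
\]
Fix $n_0$ so that this is less than $\eps$.

\emph{Step 2: reduction to bilinear terms.} By (A) and since $q\leqslant q_K$,
\[
X(I_i)^kq=X^{f_N}(I_i)^{k-1}Y(I_i)q.
\]
Apply \eqref{Eq:Second} to the functions $f_N,\ldots,f_N,y$, whose product is $y^k$. The error is $O(L_N^p/N)=o(1)$. The correction terms are, for $1\leqslant j\leqslant p$,
\[
\delta_{I_i}(f_N^j,y^{k-j})=\delta_{I_i}(y^j,y^{k-j})+\sum_{n_0<n\leqslant n(N)}X^{x^j\chf{B_n}}(I_i)\,Y^{(k-j)}(I_i).
\]
By \eqref{Eq:First}, the signed sum over $i$ of the first terms on the right is $O(N^{-1/2})$. Fix $j$, and put $g_n=x^j\chf{B_n}$ and $w=y^{k-j}$. It remains to show that $\sum_{i,n}\epsilon_iX^{g_n}(I_i)X^w(I_i)q\to0$ in norm, where $n_0<n\leqslant n(N)$.

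\emph{Step 3: the bilinear terms.} For these $n$ we have $\abs{I_i}<1/Q_n$. So (B) applies to every $n$-cell $\Delta$ meeting $I_i$ and every $n$-cell $\Delta'\subset I_i$. By \eqref{Eq:Rank}, $X^{g_n}(I_i\cap\Delta)X^w(\Delta')q=0$, and summing over $\Delta$ gives $X^{g_n}(I_i)X^w(\Delta')q=0$. Let $J_{i,n}$ be what remains of $I_i$ after all such $\Delta'$ are removed. Then $\abs{J_{i,n}}\leqslant\min(1/N,2Q_n^{-2})$, and our sum equals $Gq$, where
\[
G=\sum_{i,n}\epsilon_iX^{g_n}(I_i)X^w(J_{i,n}).
\]
Write
\[
\Lambda_{i,n}=\Lambda(\chf{I_i}\otimes g_n),\qquad\ell_{i,n}=\ell(\chf{I_i}\otimes g_n),\qquad\xi_{i,n}=\chf{J_{i,n}}\otimes\tilde w.
\]
Use \eqref{Eq:Factor} with $J=(0,t]$ and $B=\set{\abs x>K}$. Since $g_nw=0$, we get $G=u^*(G_1+G_2+G_3)$ with
\begin{gather*}
G_1=\sum_{i,n}\epsilon_i\Lambda_{i,n}\ell(\xi_{i,n})^*,\qquad G_2=\beta(w)\sum_{i,n}\epsilon_i\abs{J_{i,n}}\Lambda_{i,n},\\
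G_3=\sum_{i,n}\epsilon_i\ell_{i,n}X^w(J_{i,n}).
\end{gather*}
The $\Lambda_{i,n}$ have orthogonal supports and norms at most $2^n$, and $G_1G_1^*=\sum_{i,n}\norm{\xi_{i,n}}^2\Lambda_{i,n}^2$. Since $2^n/Q_n\to0$,
\[
\norm{G_1}+\norm{G_2}\leqslant C\sup_n2^n\min(N^{-1/2},Q_n^{-1})\to0.
\]
The $\ell_{i,n}$ have orthogonal ranges. So by \eqref{Eq:Squares} and \eqref{Eq:LN},
\[
G_3^*G_3=\sum_n\frac1N\int g_n^2\,d\rho\ \sum_iX^w(J_{i,n})^2\leqslant\frac{CL_N^p}N\int_{\abs x>1}\abs x^p\,d\rho\to0.
\]
All these estimates are uniform in the signs.
\end{proof}

The interval $(t_N,t]$ is handled separately.

\begin{Lemma}\label{Lemma:End}
For all $K,k\geqslant1$, $Y^{(k)}((t_N,t])\to0$ almost uniformly.
\end{Lemma}

\begin{proof}
Choose $s_m\in(0,t)$ with $\sum_ms_m\rho(\abs x>1/m)<\eps$. Let $q$ be the projection onto the common kernel of the operators $M((t-s_m,t]\times\set{\abs x>1/m})$, so that $\tau[1-q]<\eps$. Put $g=x^k\chf{[-1/m,1/m]}$. For $1/N<s_m$ we have $Y^{(k)}((t_N,t])q=X^g((t_N,t])q$. By \eqref{Eq:Relations}, this has norm at most $m^{-k}+CN^{-1/2}$.
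\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{Thm:AU}]
Take $K$ and $q$ from Proposition~\ref{Prop:Sufficient}. By \eqref{Eq:qK},
\[
\bigl(V_N^{(k)}(t)-X^{(k)}(t)\bigr)q=\sum_i\bigl(X(I_i)^k-Y^{(k)}(I_i)\bigr)q-Y^{(k)}((t_N,t])q.
\]
Now intersect $q$ with a projection given by Lemma~\ref{Lemma:End}.
\end{proof}

\section{Failure of almost uniform convergence}\label{Sec:Failure}

In this section $K\geqslant1$ is so large that $t\rho(\abs x>K)\leqslant1/4$. We first show that a bound on the sum forces a bound on each of its terms.

\begin{Lemma}\label{Lemma:Terms}
For $k\geqslant2$ and every projection $q\leqslant q_K$,
\[
\max_i\Vert X(I_i)^kq\Vert\leqslant C\bigl(1+\Vert V_N^{(k)}(t)q\Vert\bigr).
\]
\end{Lemma}

\begin{proof}
Let $L>K$, $B=\set{K<\abs x\leqslant L}$ and $z=x\chf B$. Put $Y_i=Y(I_i)$, $Z_i=X^z(I_i)$ and $W_i=Y_i+Z_i$. Take $u$ as in \eqref{Eq:u} with $J=(0,t]$. For any vectors $\xi_i\in\mc{F}$ we have $Z_i\xi_i=u^*\zeta_i$, where the vectors $\zeta_i=\Lambda(\chf{I_i}\otimes z)u\xi_i\in P\mc{F}$ are orthogonal. By \eqref{Eq:Below},
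\[
\sum_i\norm{Z_i\xi_i}^2\leqslant9\Bigl\Vert\sum_iZ_i\xi_i\Bigr\Vert^2.
\]
By \eqref{Eq:Squares}, both $\sum_i\norm{Y_i\xi_i}^2$ and $\norm{\sum_iY_i\xi_i}^2$ are at most $C\sum_i\norm{\xi_i}^2$. Therefore
\[
\sum_i\norm{W_i\xi_i}^2\leqslant C\Bigl\Vert\sum_iW_i\xi_i\Bigr\Vert^2+C\sum_i\norm{\xi_i}^2.
\]
Take $\xi_i=W_i^{k-1}\xi$ for an arbitrary $\xi$, and use $Cx^{2k-2}\leqslant\frac12x^{2k}+C'x^2$. This gives
\[
\sum_iW_i^{2k}\leqslant C\Bigl(\sum_iW_i^k\Bigr)^2+C\sum_iW_i^2,
\]
with $C$ independent of $L$ and $N$. Letting $L\to\infty$, we obtain the same inequality for the $X(I_i)$. Compress it by $q$. The last term becomes $Cq\sum_iY_i^2q$, which is bounded by \eqref{Eq:Squares}.
\end{proof}

Next we deduce from a bound on $X(I)^kq$ that a certain expression, \emph{linear} in $\chf I$, is very small. For $n$ with $R_{n-1}\geqslant K$, an interval $\Delta\subset(0,t]$, and a real step function $\phi$ on $(0,t]$, define
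\[
F_{n,\Delta}(\phi)=\sum_{j=0}^{p}X^{x^{-j}\chf{B_n}}(\Delta)\,Y^{(j+1)}(\phi).
\]

\begin{Lemma}\label{Lemma:Linear}
Let $R=R_{n-1}\geqslant K$ and $\Delta\subset I=I_{i,N}\subset(0,t]$. Suppose that $r:=N^{1/(2p)}\leqslant R$. Then for every projection $q\leqslant q_K$,
\[
\norm{F_{n,\Delta}(\chf I)q}\leqslant C\Bigl(\frac1{R^p}+\frac r{RN}\Bigr)\bigl(1+\Vert X(I)^kq\Vert\bigr).
\]
\end{Lemma}

\begin{proof}
Put $h=1/N$, so that $r^{-p}=h^{1/2}$. Let $L\geqslant R_n$ and $B=\set{K<\abs x\leqslant L}$. Take $P$ and $u=P+\ell$ as in \eqref{Eq:u} with $J=I$. Let $A=\Lambda(\chf I\otimes x\chf B)$, which is invertible on $P\mc{F}$. Write $Y=Y(I)$ and
\[
W=X^{x\chf{[-L,L]}}(I)=Y+u^*Au.
\]
All constants below are independent of $L$.

For $w=y^c$ with $1\leqslant c\leqslant k$, we have $P\Lambda_w=P\ell_w=0$. Hence
\[
uX^w(I)=P\ell_w^*+\ell\Lambda_w+O(h).
\]
The main term on the right is $O(h^{1/2})$ and vanishes on $P\mc{F}$. Since $Y=\Lambda_y+O(h^{1/2})$ and $u^*=P+O(h^{1/2})$, \eqref{Eq:Relations} gives
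\begin{equation}\label{Eq:uY}
uY^c=uY^{(c)}(I)+O(h),\qquad uY^c=O(h^{1/2}),\qquad uY^cu^*=O(h).
\end{equation}

Let $\xi\in\mc{F}$ satisfy $u\xi=0$ and $\norm\xi^2+\Vert W^k\xi\Vert^2\leqslant1$. Then $\norm{W^j\xi}\leqslant1$ for $0\leqslant j\leqslant k$. Put $\zeta_j=uW^j\xi$. Since $u^*A\zeta_j=W^{j+1}\xi-YW^j\xi$, \eqref{Eq:Below} gives $\norm{A\zeta_j}\leqslant C$ for $j\leqslant p$. For $0\leqslant j\leqslant p$, define
\[
e_j=\zeta_{j+1}-A\zeta_j=uYW^j\xi+(uu^*-P)A\zeta_j.
\]
Substituting $W^j\xi=Y^j\xi+\sum_{l<j}Y^{j-1-l}u^*A\zeta_l$ and using \eqref{Eq:uY}, we find
\begin{equation}\label{Eq:ej}
e_j=uY^{(j+1)}(I)\xi+O\bigl(h+h^{1/2}\norm{A\zeta_j}\bigr).
\end{equation}
In particular $e_j=O(h^{1/2})$. Also $e_0=uY\xi$ exactly, because $\zeta_0=0$.

We now improve the bound on $A\zeta_j$. Solving the recursion $\zeta_{j+1}=A\zeta_j+e_j$ forwards and backwards gives
\begin{equation}\label{Eq:Recursion}
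A\zeta_j=\sum_{l=0}^{j-1}A^{j-l}e_l=A^{j-p}\zeta_k-\sum_{l=j}^pA^{j-l}e_l,\qquad0\leqslant j\leqslant p.
\end{equation}
Use the first expression on the spectral subspace $\abs A\leqslant r$, and the second on $\abs A>r$. We obtain
\[
\norm{A\zeta_j}\leqslant C(r^jh^{1/2}+r^{j-p}+h^{1/2})\leqslant Cr^jh^{1/2}.
\]
So the error in \eqref{Eq:ej} is $O(r^jh)$ for $j\geqslant1$, and zero for $j=0$.

For $j=0$, \eqref{Eq:Recursion} reads $\sum_{l=0}^pA^{-l}e_l=A^{-p}\zeta_k$. Apply $u^*P'$ to this identity, where $P'=\Lambda(\chf{\Delta\times B_n})$. We have $\Vert P'A^{-l}\Vert\leqslant R^{-l}$ and $u^*P'A^{-l}u=X^{x^{-l}\chf{B_n}}(\Delta)$. Hence
\[
\norm{F_{n,\Delta}(\chf I)\xi}\leqslant CR^{-p}+Ch\sum_{l=1}^p(r/R)^l\leqslant C\omega,\qquad\text{where }\omega=R^{-p}+hr/R.
\]
Since $uq_K=0$, this proves
\[
q_KF_{n,\Delta}(\chf I)^*F_{n,\Delta}(\chf I)q_K\leqslant C\omega^2q_K(1+W^{2k})q_K.
\]
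Let $L\to\infty$ and compress by $q$.
\end{proof}

The next proposition plays the role of the second Borel--Cantelli lemma.

\begin{Prop}\label{Prop:Necessary}
Let $k\geqslant2$ and suppose that \eqref{Eq:Moment} fails. If a projection $q\leqslant q_K$ in $\mc{A}$ satisfies $\limsup_N\max_i\Vert X(I_{i,N})^kq\Vert<\infty$, then $X^{(2)}(t)q=0$.
\end{Prop}

\begin{proof}
Since $\sum_n2^n\rho_n=\infty$, there are integers $Q_n$ with
\[
Q_n\to\infty,\qquad Q_n/2^n\to0,\qquad\sum_nQ_n\rho_n=\infty.
\]
For example, round up $\max(2^{n/2},2^n/s_n)$, where $s_n=1+\sum_{m\leqslant n}2^m\rho_m$. Lemma~\ref{Lemma:Linear} gives $n_1$ and numbers $\eps_n\to0$ such that, for $n\geqslant n_1$, we have $R_{n-1}\geqslant K$ and
\begin{equation}\label{Eq:Small}
\norm{F_{n,\Delta}(\chf I)q}\leqslant\eps_n/Q_n\qquad\text{if }\Delta\subset I=I_{i,N},\quad Q_n/2<N\leqslant Q_n.
\end{equation}
Indeed, in that lemma $R^{-p}=2^{1-n}=o(1/Q_n)$ and $(r/R)^p\leqslant Q_n^{1/2}2^{1-n}\to0$.

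We use the notation of the appendix with $Q=Q_n$. Thus $\Delta$ runs over the Farey cells of order $Q_n$, and $\mc{O}_\Delta$ is an orthonormal basis for the span of $\set{\chf I:I\in\mc{I}_\Delta}$. For given $n$ and $\Delta$, abbreviate
\[
m=M(\Delta\times B_n),\qquad\lambda=\abs\Delta\rho_n\leqslant1,\qquad F=F_{n,\Delta}.
\]
By Lemma~\ref{Lemma:Farey}(a), $\sum_\Delta\lambda\,\#\mc{O}_\Delta\leqslant tQ_n\rho_n$. We will estimate $\tau[qH_n]$ in two ways, where
\[
H_n=\sum_\Delta\sum_{\phi\in\mc{O}_\Delta}Y(\phi)\,m^2\,Y(\phi).
\]

\emph{Step 1: an upper bound.} By \eqref{Eq:Cumulants},
\[
\Vert Y^{(j+1)}(\phi)\Vert_2\leqslant C\norm\phi_2,\qquad\Vert X^{x^{-j}\chf{B_n}}(\Delta)\Vert_2^2\leqslant2\lambda R_{n-1}^{-2j}.
\]
These two operators are free, so the $2$-norm of their product is the product of their $2$-norms. Therefore
\begin{equation}\label{Eq:F2}
\norm{F(\phi)}_2\leqslant C\lambda^{1/2}\norm\phi_2,\qquad\norm{F(\phi)-mY(\phi)}_2\leqslant CR_{n-1}^{-1}\lambda^{1/2}\norm\phi_2.
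\end{equation}
By \eqref{Eq:Rank}, the left support of $F(\phi)$ lies under the support of $m$, so $\rk F(\phi)\leqslant\lambda$. Thus \eqref{Eq:Small} gives $\norm{F(\chf I)q}_2\leqslant\eps_n\lambda^{1/2}/Q_n$ for $I\in\mc{I}_\Delta$.

Let $\set{w_I}$ be the basis dual to $\set{\chf I}$. By Lemma~\ref{Lemma:Farey}(a), $\norm{w_I}_2\leqslant\sqrt2Q_n$. The trace of a bilinear form can be computed in any pair of dual bases, so
\[
\sum_{\phi\in\mc{O}_\Delta}\norm{F(\phi)q}_2^2=\sum_{I\in\mc{I}_\Delta}\Re\,\tau\bigl[qF(w_I)^*F(\chf I)q\bigr]\leqslant C\eps_n\lambda\,\#\mc{O}_\Delta.
\]
Together with \eqref{Eq:F2}, this yields
\begin{equation}\label{Eq:Upper}
\tau[qH_n]=\sum_\Delta\sum_{\phi\in\mc{O}_\Delta}\norm{mY(\phi)q}_2^2\leqslant C(\eps_n+R_{n-1}^{-2})\,Q_n\rho_n.
\end{equation}

\emph{Step 2: the fluctuation.} Put $v_{n,\Delta}=m^2-\tau[m^2]$, and write $H_n=H_n'+H_n''$ with
\[
H_n'=\sum_\Delta\tau[m^2]\sum_{\phi\in\mc{O}_\Delta}Y(\phi)^2,\qquad H_n''=\sum_\Delta\sum_{\phi\in\mc{O}_\Delta}Y(\phi)v_{n,\Delta}Y(\phi).
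\]
The sets $\Delta\times B_n$ are disjoint for distinct pairs $(n,\Delta)$. So the centered variables $v_{n,\Delta}$ are free from each other and from the process $Y$. Also $\tau[v_{n,\Delta}^2]\leqslant\tau[m^4]\leqslant14\lambda$. For any two of them, $v$ and $v'$, freeness gives
\[
\tau\bigl[Y(\phi)vY(\phi)\,Y(\phi')v'Y(\phi')\bigr]=\tau[vv']\,\tau[Y(\phi)Y(\phi')]^2.
\]
This vanishes unless $v$ and $v'$ have the same indices. The matrix $(\tau[Y(\phi)Y(\phi')])_{\phi,\phi'\in\mc{O}_\Delta}$ has operator norm at most $C$, so the sum of the squares of its entries is at most $C\,\#\mc{O}_\Delta$. Hence
\begin{equation}\label{Eq:Fluct}
\Bigl\Vert\sum_{n=n_1}^{n_2}H_n''\Bigr\Vert_2^2\leqslant C\Sigma,\qquad\text{where }\Sigma=\sum_{n=n_1}^{n_2}Q_n\rho_n.
\end{equation}

\emph{Step 3: the main term.} The functional $x\mapsto\tau[qx]$ on $\mc{A}^0$ is bounded in the $2$-norm, so it equals $\langle x\Omega,\chi\rangle$ for some $\chi\in\mc{F}$. For $\phi\in\mc{O}_\Delta$, put $\xi=\phi\otimes\tilde y$ and $c=\beta(y)\int\phi$. A direct computation gives
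\[
\bigl(Y(\phi)^2-Y^{(2)}(\phi^2)\bigr)\Omega=\xi\otimes\xi+2c\,\xi+c^2\Omega.
\]
Here $\norm\xi^2=\beta(y^2)$, and $\phi$ is supported in an interval of length $4/Q_n$. So $c=O(Q_n^{-1/2})$. Moreover $\langle\xi\otimes\xi,\chi\rangle\to0$ uniformly in $\Delta$ and $\phi$, by the Cauchy--Schwarz inequality and the absolute continuity of the integral of $\abs{\chi_2}^2$, where $\chi_2$ is the two-particle component of $\chi$.

The functional $\phi\mapsto\tau[qY^{(2)}(\phi)]$ on step functions is positive and bounded in $L^2(0,t)$. So it is integration against some $\psi\geqslant0$ in $L^2(0,t)$. We have shown that
\[
\tau[qY(\phi)^2]=\int\phi^2\psi+o(1)\qquad(n\to\infty),
\]
uniformly in $\Delta$ and $\phi\in\mc{O}_\Delta$. Since $\tau[m^2]\geqslant\abs\Delta\rho_n$, Lemma~\ref{Lemma:Farey}(b) gives
\begin{equation}\label{Eq:Lower}
\tau[qH_n']\geqslant\rho_n\Bigl(\int\Theta_{Q_n}\psi-o(Q_n)\Bigr)\geqslant Q_n\rho_n\Bigl(\frac9{4\pi^2}\int\psi-o(1)\Bigr).
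\end{equation}

\emph{Step 4: conclusion.} Sum over $n_1\leqslant n\leqslant n_2$ and let $n_2\to\infty$, so that $\Sigma\to\infty$. By \eqref{Eq:Upper}, \eqref{Eq:Fluct} and \eqref{Eq:Lower},
\[
\frac9{4\pi^2}\,\Sigma\int\psi\leqslant o(\Sigma)+C\Sigma^{1/2}.
\]
Hence $\tau[qY^{(2)}(t)]=\int\psi=0$. Since $Y^{(2)}(t)\geqslant0$, it follows that $X^{(2)}(t)q=Y^{(2)}(t)q=0$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{Thm:AU}]
Suppose that \eqref{Eq:Moment} fails and $\limsup_N\Vert V_N^{(k)}(t)q\Vert<\infty$. By Lemma~\ref{Lemma:Terms} and Proposition~\ref{Prop:Necessary}, $X^{(2)}(t)(q\wedge q_K)=0$ for all large $K$. Since $\tau[q-q\wedge q_K]\leqslant\tau[1-q_K]\to0$, we get $X^{(2)}(t)q=0$. This proves the last assertion of the theorem.

If the convergence were almost uniform, we could take its projections $q$ under some $q_K$, with trace arbitrarily close to $1$. For these, $X^{(k)}(t)q$ is bounded, so $X^{(2)}(t)q=0$. Thus $X^{(2)}(t)=0$. This is impossible, because $X^{(2)}(t)\geqslant M((0,t]\times\set{\abs x>1})\neq0$.
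\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:BAU}]
Let $k=2l$. The moment condition is \eqref{Eq:Moment} with $l$ in place of $k$.

Suppose that it holds. Take $K$ and $q$ from Proposition~\ref{Prop:Sufficient} for the exponent $l$, and put $d_i=(X(I_i)^l-Y^{(l)}(I_i))q$. Averaging $(\sum_i\epsilon_id_i)^*(\sum_i\epsilon_id_i)$ over the signs shows that $\norm{\sum_id_i^*d_i}\to0$. So the columns $(X(I_i)^lq)_i$ and $(Y^{(l)}(I_i)q)_i$ differ by $o(1)$ in norm, and the second is bounded by \eqref{Eq:Squares}. With \eqref{Eq:First}, this gives
\[
qV_N^{(k)}(t)q=q\sum_iY^{(l)}(I_i)^2q+o(1)=qY^{(k)}(t_N)q+o(1).
\]
Lemma~\ref{Lemma:End} and \eqref{Eq:qK} now give bilateral almost uniform convergence.

Suppose that the condition fails, so that $l\geqslant2$. Bilateral almost uniform convergence would give projections $q\leqslant q_K$ of trace arbitrarily close to $1$ with $\limsup_N\Vert qV_N^{(k)}(t)q\Vert<\infty$. Since $\Vert X(I_i)^lq\Vert^2\leqslant\Vert qV_N^{(k)}(t)q\Vert$, Proposition~\ref{Prop:Necessary} for the exponent $l$ would again force $X^{(2)}(t)=0$.
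\end{proof}

\appendix

\section{Grid intervals and Farey fractions}

Fix $t>0$ and an integer $Q\geqslant2$. Distinct fractions with denominators at most $Q$ differ by at least $Q^{-2}$. A \emph{Farey cell of order $Q$} is an interval $(s,s']\subset(0,t]$ between two consecutive such fractions. For a cell $\Delta$, let
\[
\mc{I}_\Delta=\set{I_{i,N}:\Delta\subset I_{i,N}\subset(0,t],\ Q/2<N\leqslant Q,\ \gcd(i,N)=1}.
\]
Let $\mc{E}_\Delta\subset L^2(\mf{R})$ be the real span of the indicators of these intervals, and $\mc{O}_\Delta$ an orthonormal basis of $\mc{E}_\Delta$. Put
\[
\Theta_Q=\sum_\Delta\abs\Delta\sum_{\phi\in\mc{O}_\Delta}\phi^2.
\]

\begin{Lemma}\label{Lemma:Farey}
\textup{(a)} The space $\mc{E}_\Delta$ has dimension at most $Q$, and its elements are supported in an interval of length $4/Q$. The indicators $\set{\chf I:I\in\mc{I}_\Delta}$ form a basis of it, and the dual basis satisfies $\norm{w_I}_2\leqslant\sqrt2\,Q$.

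\textup{(b)} For every non-negative $\psi\in L^1(0,t)$,
\[
\liminf_{Q\to\infty}\frac1Q\int\Theta_Q\psi\geqslant\frac9{4\pi^2}\int\psi.
\]
\end{Lemma}

\begin{proof}
(a) Each $N$ contributes at most one interval, which has length less than $2/Q$ and contains $\Delta$. This gives the first two claims. The right endpoints of the intervals in $\mc{I}_\Delta$ are distinct, because they are reduced fractions with distinct denominators. So they are $Q^{-2}$-separated, and each exceeds every left endpoint by at least $Q^{-2}$. If $I$ has right endpoint $b$, the function
\[
Q^2\bigl(\chf{(b-Q^{-2},b]}-\chf{(b,b+Q^{-2}]}\bigr)
\]
therefore has integral $1$ over $I$, and integral $0$ over every other member of $\mc{I}_\Delta$. Its norm is $\sqrt2\,Q$, and $w_I$ is its orthogonal projection onto $\mc{E}_\Delta$.

(b) Elements of $\mc{E}_\Delta$ are constant on cells, and cells have length at least $Q^{-2}$. So
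\[
\sum_{\phi\in\mc{O}_\Delta}\phi(s)^2=\sup\set{\phi(s)^2:\phi\in\mc{E}_\Delta,\ \norm\phi_2\leqslant1}\leqslant Q^2.
\]
The sum vanishes unless $\Delta\subset[s-2/Q,s+2/Q]$. Hence $0\leqslant\Theta_Q/Q\leqslant4$. By approximation in $L^1$, it suffices to treat $\psi=\chf J$ for an interval $J\subset(0,t]$.

Consider the reduced fractions $i/N\in J$ with $Q/2<N\leqslant Q$ which lie at distance at least $4/Q$ from the endpoints of $J$. For each of them, $I_{i,N}$ has length at least $1/Q$, and is a union of cells $\Delta$ for which $\mc{E}_\Delta$ is supported in $J$. Each such cell contributes $\abs\Delta\,\#\mc{I}_\Delta$ to $\int_J\Theta_Q$. So $\int_J\Theta_Q$ is at least $1/Q$ times the number of these fractions. Let $\varphi$ be Euler's function and $d(N)$ the number of divisors of $N$. By M\"obius inversion and \cite[Theorems~320 and~330]{HW}, that number is
\[
\sum_{Q/2<N\leqslant Q}\Bigl(\bigl(\abs J-8/Q\bigr)\varphi(N)+O(d(N))\Bigr)=\frac9{4\pi^2}\abs JQ^2+O(Q\log Q).\qedhere
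\]
\end{proof}

\end{document}
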